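\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{ques}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ext}[2]{[\mathrm{#1}\,|\,\mathrm{#2}]}

\title{Isomorphic Bisections of All Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Ando from the 1990s asserts that every cubic graph can be split into two isomorphic induced subgraphs. Das, Pokrovskiy and Sudakov confirmed it for sufficiently large connected graphs. Using recolouring arguments, we prove the conjecture in full, together with its strengthening to linear forests due to Abreu, Goedgebeur, Labbate and Mazzuoccolo. In fact, for every connected cubic graph other than the Petersen graph, each of the two subgraphs can be taken to consist of isolated vertices, isolated edges and at most one path on three vertices. This is best possible.
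\end{abstract}

\section{Introduction} \label{sec:intro}

Many questions in graph theory ask for a partition of the vertices into a few parts, each of which induces a simple subgraph. For graphs of small degree, two parts already achieve a great deal. Alon, Ding, Oporowski and Vertigan~\cite{ADOV03} showed that graphs of maximum degree four have two-colourings whose monochromatic components are of bounded size, and Haxell, Szab\'o and Tardos~\cite{HST03} extended this to maximum degree five. For cubic graphs, a special case of a theorem of Lov\'asz~\cite{Lov66} gives monochromatic components with at most two vertices: any colouring with the fewest monochromatic edges will do.

The problem becomes harder when the colouring has to be a \emph{bisection}, meaning that the two colour classes have the same size. A \emph{$k$-bisection} is a bisection whose monochromatic components have at most $k$ vertices. Ban and Linial~\cite{BL16} proved that three-edge-colourable cubic graphs have $2$-bisections, and conjectured the same for every bridgeless cubic graph apart from the Petersen graph. Esperet, Mazzuoccolo and Tarsi~\cite{EMT17} showed that every cubic graph has a $3$-bisection, and also constructed infinitely many connected cubic graphs with no $2$-bisection. Very recently, Mamleev and Shapko~\cite{MS26} and, independently, Hao, Luo and M\'a\v{c}ajov\'a~\cite{HLM26} proved that one can always come within one vertex of a $2$-bisection.

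\begin{theorem}[\cite{HLM26,MS26}] \label{thm:quasi}
Every cubic graph has a two-colouring in which the monochromatic components have at most two vertices and the sizes of the colour classes differ by at most two.
\end{theorem}

In any bisection of a cubic graph the two classes span equally many edges, so the two halves of a $2$-bisection are isomorphic. Neither $3$-bisections nor the colourings of Theorem~\ref{thm:quasi} need have this symmetry. In the 1990s, Ando proposed that it can nevertheless always be attained.

\begin{conj}[Ando] \label{conj:ando}
Every cubic graph has a bisection whose colour classes induce isomorphic subgraphs.
\end{conj}

Abreu, Goedgebeur, Labbate and Mazzuoccolo~\cite{AGLM19} checked this by computer for graphs with up to $32$ vertices. They also put forward the \emph{Strong Ando Conjecture}, that the two subgraphs can be taken to be linear forests, and asked whether paths with at most four vertices always suffice~\cite[Conjecture~2.17 and Problem~2.18]{AGLM19}. The main progress on these problems is due to Das, Pokrovskiy and Sudakov~\cite{DPS21}, who proved Conjecture~\ref{conj:ando} for all sufficiently large connected cubic graphs by correcting a random colouring. Their monochromatic components have bounded size, and they obtain linear forests under an additional assumption of large girth.

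In this paper we settle all three problems. We remove the assumption on the order of the graph, and we determine how simple the two halves can be made.

\begin{theorem} \label{thm:main}
Every connected cubic graph other than the Petersen graph has a bisection whose colour classes induce isomorphic subgraphs, each consisting of isolated vertices, isolated edges and at most one path on three vertices.
\end{theorem}

The three-vertex path cannot be dispensed with, as the graphs without $2$-bisections from~\cite{EMT17} show. The exception is also necessary, since the Petersen graph has no $3$-bisection with isomorphic halves~\cite{AGLM19}. By allowing a path on four vertices we can cover all cubic graphs, connected or not.

\begin{cor} \label{cor:all}
Every cubic graph has a $4$-bisection whose colour classes induce isomorphic linear forests, each with at most one component on more than two vertices.
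\end{cor}

We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:all} in Section~\ref{sec:proof}. The proof is self-contained and uses no computation. Its first step adapts the argument by which Hao, Luo and M\'a\v{c}ajov\'a~\cite{HLM26} proved Theorem~\ref{thm:quasi}. We then show that a counterexample contains a configuration that we call a \emph{frame}, and that frames are rigid enough to determine the whole graph. Two propositions about frames are deferred to Section~\ref{sec:frames}, and Section~\ref{sec:conclusion} discusses some problems that remain.

\vspace{0.35cm}
\noindent
{\bf Notation.}\,
Graphs are finite and simple, and $P_t$ is the path on $t$ vertices. A \emph{colouring} assigns red or blue to each vertex. To \emph{switch} a vertex is to change its colour, and switching every vertex gives the \emph{opposite} colouring. The \emph{surplus} $\sigma(\varphi)$ of a colouring $\varphi$ is the number of red vertices minus the number of blue ones. A vertex is \emph{single} if its monochromatic component has one vertex. It is \emph{paired} if this component has two vertices, in which case the component is a \emph{pair} and the other vertex is its \emph{partner}. A colouring has \emph{type $(i,j)$} if exactly $i$ red and $j$ blue components are copies of $P_3$ and all other monochromatic components have at most two vertices. Colourings of type $(0,0)$ are called \emph{stable}. When only an induced subgraph is coloured, all these terms refer to that subgraph. Finally, $N(S)$ is the set of external neighbours of a vertex or set $S$, and $G_u$ is the graph obtained from $G$ by deleting the vertex $u$ and its neighbours.

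\section{Proving the theorem} \label{sec:proof}

Call a bisection of a cubic graph \emph{good} if it has type $(0,0)$ or $(1,1)$. The two halves of a good bisection have the same numbers of vertices, of edges and of $P_3$-components. They therefore have the same numbers of pairs and of single vertices, and so are isomorphic. We call a cubic graph \emph{exceptional} if it has no good bisection. Our task is to show that a connected exceptional graph must be the Petersen graph.

There are two stages. First we find an edge outside of which the graph has a stable colouring of surplus zero. We then study the graph near this edge, and show that the structure found there spreads to every vertex.

\subsection{A critical edge} \label{sec:critical}

The colouring from which we start is the following.

\begin{prop} \label{prop:edge}
Every exceptional graph $G$ has an edge $uv$ and a colouring $\psi$ of $G-\{u,v\}$ with the following properties.
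\begin{itemize}
\item[(a)] The colouring $\psi$ is stable and has surplus $0$.
\item[(b)] The two neighbours of $u$ other than $v$ have different colours and are both paired.
\item[(c)] The two neighbours of $v$ other than $u$ have different colours and are both single.
\end{itemize}
\end{prop}

We obtain this by following the proof of~\cite[Theorem~2.1]{HLM26} and examining the case in which its estimates are tight. Since we need more than the statement of that theorem, we give the argument in full.

Call a vertex \emph{unstable} if it has at least two neighbours of its own colour, so that a colouring is stable precisely when it has no unstable vertex. Switching an unstable vertex of a cubic graph lowers the number of monochromatic edges. Hence, if we start from a colouring $\varphi$ and keep switching unstable vertices one at a time, we arrive at a stable colouring. Any stable colouring that can be reached in this way is an \emph{outcome} of $\varphi$. The next lemma is~\cite[Lemma~3.1]{HLM26}.

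\begin{lemma} \label{lem:outcome}
Let $\varphi$ be a colouring of a cubic graph that can be made stable by deleting at most $i$ edges of the red subgraph and at most $j$ edges of the blue subgraph. Then the surplus of every outcome of $\varphi$ lies in the interval $[\sigma(\varphi)-2i,\,\sigma(\varphi)+2j]$. In particular, this holds if $\varphi$ has type $(i,j)$.
\end{lemma}

\begin{proof}
Suppose that we switch an unstable red vertex. It is incident to one of the deleted red edges, and switching it creates at most one blue edge. The new colouring thus satisfies the hypothesis with $(i-1,j+1)$ in place of $(i,j)$. Its surplus is $\sigma(\varphi)-2$, so the interval is unchanged. The same is true when an unstable blue vertex is switched. As the interval always contains the current surplus, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Since $G$ has even order and is exceptional, every stable colouring of $G$ has surplus at least $2$ or at most $-2$. Call a colouring \emph{positive} if all its outcomes have positive surplus, \emph{negative} if they all have negative surplus, and \emph{mixed} otherwise.

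We first find an edge $uv$, a positive colouring $\alpha$ and a negative colouring $\beta$ such that $\alpha$ and $\beta$ agree outside $\{u,v\}$. Suppose there are no mixed colourings. Of any two opposite colourings, one is then positive and the other negative. Moving between them one vertex at a time, we meet a positive and a negative colouring that differ at just one vertex, and any edge at that vertex will do.

Otherwise, let $\varphi$ be a mixed colouring with the fewest monochromatic edges. It is not stable, and switching any unstable vertex gives a colouring that is not mixed. There must therefore be distinct unstable vertices $u$ and $v$ such that switching $u$ gives a positive colouring $\alpha$ and switching $v$ gives a negative colouring $\beta$. If $u$ and $v$ were non-adjacent, each would stay unstable after the other was switched, and $\alpha$ and $\beta$ would have a common outcome. Hence $uv$ is an edge.

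\medskip

We now simplify $\alpha$ and $\beta$ by switching unstable vertices, which keeps $\alpha$ positive and $\beta$ negative. While their common restriction to $G-\{u,v\}$ has an unstable vertex, we switch this vertex in both. The restriction then becomes a stable colouring $\psi$. Next, in each of $\alpha$ and $\beta$ separately, we switch $u$ or $v$ whenever it is unstable, until neither is.

Suppose that $u$ and $v$ have the same colour in one of $\alpha$ and $\beta$. All their neighbours in $G-\{u,v\}$ then have the other colour. As $u$ and $v$ are unstable in neither colouring, this forces $\alpha=\beta$, which is absurd. After renaming, we may therefore assume that $u$ is blue and $v$ is red in $\alpha$, while $u$ is red and $v$ is blue in $\beta$. It follows that each of $u$ and $v$ has one neighbour of each colour in $G-\{u,v\}$. Thus $\alpha$ and $\beta$ have types $(i_\alpha,j_\alpha)$ and $(i_\beta,j_\beta)$ in $\{0,1\}^2$, and both have surplus $\sigma(\psi)$. By Lemma~\ref{lem:outcome},
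\[ \sigma(\psi)+2j_\alpha \ge 2 \qquad \text{and} \qquad \sigma(\psi)-2i_\beta \le -2. \]
Hence $\sigma(\psi)=0$, which gives (a), and $j_\alpha=i_\beta=1$, which gives (b). Finally, neither of the bisections $\alpha$ and $\beta$ is good, so $i_\alpha=j_\beta=0$. This gives (c).
\end{proof}

\subsection{From one frame to the whole graph} \label{sec:spread}

In Proposition~\ref{prop:edge}, the vertex $v$ has a single neighbour of each colour. It turns out that, once $u$ and its neighbours are uncoloured, all three neighbours of $u$ have this property.

\begin{definition}[Frame] \label{def:frame}
A \emph{frame} in a cubic graph $G$ consists of a vertex $u$, with neighbours $x_1,x_2,x_3$, and a colouring $\psi$ of $G_u$ such that:
\begin{itemize}
\item[(i)] $\psi$ is stable and has surplus $0$,
\item[(ii)] each $x_i$ has a red neighbour $r_i$ and a blue neighbour $b_i$ in $G_u$, and
\item[(iii)] the six vertices $r_1,r_2,r_3,b_1,b_2,b_3$ are distinct and single.
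\end{itemize}
These six vertices are the \emph{terminals} of the frame $(u,\psi)$. A terminal is \emph{heavy} if one of its two neighbours in $G_u$ is paired in $\psi$, and \emph{light} otherwise.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=6.5mm}]
\node (u) at (6,2.2) {$u$};
\foreach \i in {1,2,3}{
  \node (x\i) at (3*\i,1.1) {$x_{\i}$};
  \node[fill=red!30] (r\i) at (3*\i-0.7,0) {$r_{\i}$};
  \node[fill=blue!25] (b\i) at (3*\i+0.7,0) {$b_{\i}$};
  \draw (u)--(x\i); \draw (x\i)--(r\i); \draw (x\i)--(b\i);
}
\end{tikzpicture}
\caption{The four uncoloured vertices of a frame and its six terminals.}
\end{figure}

A star whose leaves each see both colours appears in~\cite{MS26}, as an example in which the attainable surpluses have a gap of four. For us it plays a role similar to that of the reducers in~\cite{DPS21}: it can be coloured so as to create one $P_3$ of either colour without changing the surplus.

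We describe an extension of a colouring from $G_u$ to $G$ by listing the colours of $u,x_1,x_2,x_3$ in this order. For example, the extension $\ext{R}{BRB}$ makes $u$ and $x_2$ red and makes $x_1$ and $x_3$ blue. Given a frame $(u,\psi)$, we write $\psi^+$ for the extension $\ext{B}{RRR}$ of $\psi$, which is stable and has surplus $2$. Conversely, given a stable colouring $\varphi$ of $G$ with surplus $2$, we call $u$ a \emph{pivot} of $\varphi$ if $\varphi=\psi^+$ for a frame $(u,\psi)$. Equivalently, $u$ is blue, its neighbours are red, paired and pairwise non-adjacent, and their blue neighbours other than $u$ are three distinct single vertices.

The next two propositions are proved in Section~\ref{sec:frames}.

\begin{prop} \label{prop:exist}
Every exceptional graph has a frame.
\end{prop}

\begin{prop} \label{prop:structure}
Let $(u,\psi)$ be a frame in a connected exceptional graph other than the Petersen graph.
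\begin{itemize}
\item[(a)] The three terminals of one colour are heavy, and the three of the other colour are light.
\item[(b)] A blue terminal is heavy if and only if it is a pivot of $\psi^+$.
\end{itemize}
\end{prop}

Both here and in Section~\ref{sec:frames}, we argue by switching a few vertices and exhibiting a good bisection. To check the type of the new colouring, it is enough to inspect the components containing a switched or newly coloured vertex, since no other component can grow. Our first argument of this kind gives a way to recognise pivots.

\begin{lemma} \label{lem:pivot}
Let $\varphi$ be a stable colouring of an exceptional graph with $\sigma(\varphi)=2$. Let $g$ be a blue vertex whose neighbours $y_1,y_2,y_3$ are red, paired and pairwise non-adjacent, and let $h_i$ be the blue neighbour of $y_i$ other than $g$. If some $h_i$ is single, then $g$ is a pivot of $\varphi$.
\end{lemma}

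\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$, where $h_i$ is single. Switching $g$, $y_i$ and $y_j$ gives a bisection. Its only red component on more than two vertices is the $P_3$ formed by $g$, $y_k$ and the partner of $y_k$. If $h_j$ were paired in $\varphi$, or equal to $h_i$, this bisection would have type $(1,1)$. Thus, whenever one of $h_1,h_2,h_3$ is single, the other two are single and different from it. All three are therefore single and distinct.
\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is connected and exceptional, and is not the Petersen graph. By Proposition~\ref{prop:exist} it has a frame. By Proposition~\ref{prop:structure}(a), after passing to the opposite colouring if necessary, the blue terminals of this frame are heavy. Let $\varphi$ be its extension $\ext{B}{RRR}$.

Each pivot of $\varphi$ determines a frame, and we call the pivot \emph{rich} if the blue terminals of that frame are heavy. By our choice of $\varphi$ there is a rich pivot. Two pivots with a common neighbour are blue terminals of one another, so Proposition~\ref{prop:structure} has the following consequences.
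\begin{itemize}
\item[(1)] Any two pivots with a common neighbour are both rich.
\item[(2)] The blue terminals of a rich pivot are rich pivots, and its red terminals are light.
\end{itemize}
We next show that richness also spreads through the red terminals.

\begin{claim} \label{claim:spread}
If $u$ is a rich pivot, then both blue neighbours of each of its red terminals are rich pivots.
\end{claim}

\begin{proof}
We use the labels of Definition~\ref{def:frame}. Let $g$ and $h$ be the blue neighbours of $r_1$. They are single, because $r_1$ is light. If one of them is a terminal of $u$, then it is a rich pivot by (2). The other is then one of its blue terminals, and so is a rich pivot too. We may thus assume that neither $g$ nor $h$ is a terminal of $u$. By (1) and the symmetry between $g$ and $h$, it suffices to show that $g$ is a pivot.

Let $y$ and $z$ be the neighbours of $g$ other than $r_1$. They are red and lie in $G_u$. Neither is adjacent to $r_1$, whose partner in $\varphi$ is $x_1$. If $y$ and $z$ are non-adjacent and both paired in $\varphi$, then $g$ is a pivot by Lemma~\ref{lem:pivot}, since $h$ is single. If both are single in $\varphi$, we switch $r_1$, $g$ and $x_2$. This creates the red path $ygz$, the blue path $ux_2b_2$ and the blue pair $r_1h$, giving a good bisection, which is impossible.

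In the remaining case we may assume that $y$ is paired in $\varphi$, and that $z$ is either single or the partner of $y$. We again seek a good bisection. Let $a$ be the blue neighbour of $y$ other than $g$, and let $\varphi_1$ be the bisection obtained by switching $r_1$, $g$ and $y$. In $\varphi_1$, the vertex $g$ forms a red pair with $z$, while $r_1$ joins the blue component of $h$ and $y$ joins that of $a$. As $\varphi_1$ cannot be stable, either $a=h$ or $a$ is paired in $\varphi$. In both cases $\varphi_1$ has type $(0,1)$, and $a$ is the middle vertex of its blue $P_3$. Moreover, $a \notin \{u,b_1,b_2,b_3\}$, and the vertices $u,b_1,b_2,b_3$ and $x_1$ are single in $\varphi_1$.

Suppose that $y$ is a terminal, say $y=r_2$. Then $x_2$ is also single in $\varphi_1$. Switching $u$ and $x_3$ creates the red path $x_1ux_2$ and the blue pair $x_3b_3$, and gives a bisection of type $(1,1)$.

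If $y$ is not a terminal, then $r_2$ and $r_3$ are still red. Let $\varphi_2$ be obtained from $\varphi_1$ by switching $a$. It has surplus $2$ and type $(0,0)$ or $(1,0)$, and $u,b_2,b_3$ and $x_1$ remain single. If $\varphi_2$ is stable, we switch $x_2$, $u$ and $x_3$. This creates the pairs $ux_1$, $x_2b_2$ and $x_3b_3$, and gives a stable bisection. Otherwise, the red $P_3$ consists of $a$ and a red pair of $\varphi_1$, so it avoids one of the non-adjacent vertices $x_2$ and $x_3$, say $x_2$. Switching $x_2$ creates the blue path $ux_2b_2$, and gives a bisection of type $(1,1)$. Hence the remaining case cannot occur.
\end{proof}

Let $S$ be the set of rich pivots. If $u \in S$, then the other neighbours of $x_i \in N(u)$ are $b_i$, which lies in $S$ by (2), and $r_i$, which lies in $N(S)$ by Claim~\ref{claim:spread}. No edge therefore leaves $S \cup N(S)$. As $G$ is connected, $S$ is the set of all blue vertices and $N(S)$ is the set of all red ones. Each blue vertex has three red neighbours and each red vertex has two blue neighbours, so
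\[ 3|S|=2|N(S)| \qquad \text{and} \qquad |N(S)|-|S|=\sigma(\varphi)=2. \]
Thus $|S|=4$ and $G$ has ten vertices. For $u \in S$, the graph $G_u$ then consists of the six terminals alone. These are all single in the frame of $u$, so none is heavy, contradicting the richness of $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
In the usual drawing of the Petersen graph, colour the outer five-cycle red and the inner one blue, and then switch both ends of one spoke. Each class now induces a $P_4$ and an isolated vertex. Together with Theorem~\ref{thm:main}, this shows that every component $C$ of a cubic graph $G$ has a bisection $\varphi_C$ that either is stable, or has exactly two monochromatic components on more than two vertices, namely a red and a blue copy of $P_t$ for some $t \in \{3,4\}$.

Deleting at most one edge of each colour makes $\varphi_C$ stable. By Lemma~\ref{lem:outcome}, $C$ therefore has a stable colouring of surplus $0$ or $\pm 2$, and taking the opposite colouring changes the sign. We give a stable bisection to every component of $G$ that has one. We colour the other components two at a time, using stable colourings of surplus $2$ and $-2$, and if one component $C$ is left over we give it $\varphi_C$. The result is a $4$-bisection of $G$ into linear forests, whose only components on more than two vertices are those of $\varphi_C$. As the forests have equally many vertices and edges, they are isomorphic.
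\end{proof}

\section{Constructing and analysing frames} \label{sec:frames}

It remains to prove Propositions~\ref{prop:exist} and~\ref{prop:structure}. Throughout this section $G$ is an exceptional graph, so any case that produces a good bisection is ruled out. Note that an extension using each colour twice does not change the surplus.

\subsection{Finding a frame} \label{sec:exist}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Take the edge $uv$ and the colouring of $G-\{u,v\}$ given by Proposition~\ref{prop:edge}. Let $x_1$ be the red neighbour of $u$, with partner $r_1$, and let $x_2$ be the blue neighbour of $u$, with partner $b_2$. Set $x_3=v$, and let $r_3$ and $b_3$ be its red and blue neighbours. Since $r_3$ and $b_3$ are single, $x_3$ is adjacent to neither $x_1$ nor $x_2$, and we have $r_1 \ne r_3$ and $b_2 \ne b_3$.

If $x_1$ and $x_2$ were adjacent, switching both would make them single, and colouring $u$ red and $v$ blue would then give a stable bisection. So $x_1$ has a blue neighbour $b_1$ in $G_u$, and $x_2$ has a red neighbour $r_2$ in $G_u$. Let $\psi$ be the restriction of our colouring to $G_u$. Properties (i) and (ii) of a frame hold, and $r_1,b_2,r_3,b_3$ are single in $\psi$. We now show that $b_1$ and $r_2$ are single as well. The situation is symmetric under exchanging the two colours together with the indices $1$ and $2$.

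\medskip

Suppose first that exactly one of the two is paired, say $r_2$. The extension $\ext{B}{BRR}$ creates the blue path $ux_1b_1$, a red $P_3$ with middle vertex $r_2$, and the red pair $x_3r_3$. This is a good bisection.

Suppose next that both are paired. Then $r_2 \notin \{r_1,r_3\}$, so $r_2$ has two neighbours in $G_u$, namely its partner and a blue vertex $a$. Likewise, the neighbours of $b_1$ in $G_u$ are its partner and a red vertex $d$. If $a$ were single, we could switch $r_2$ and use the extension $\ext{B}{RRR}$. The only new monochromatic edges would be the pairs $r_2a$, $x_1r_1$ and $x_3r_3$, and we would have a stable bisection. Hence $a$ is paired, and by symmetry so is $d$. There are two cases.

\medskip

\emph{Case 1: $a$ is not the partner of $b_1$, and $d$ is not the partner of $r_2$.} Switch $b_1$ and $r_2$. If they are adjacent, both become single and the colouring is stable. If they are not, $a$ and $d$ become the middle vertices of a blue and a red $P_3$, and the colouring has type $(1,1)$. In either event the surplus is $0$ and $b_3$ is still single. The extension $\ext{R}{BRB}$ adds the single vertex $x_1$ and the pairs $ux_2$ and $x_3b_3$, and gives a good bisection.

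\medskip

\emph{Case 2: $a$ is the partner of $b_1$, or $d$ is the partner of $r_2$.} By symmetry we may assume the former. Then $a \notin \{b_1,b_2,b_3\}$, so the neighbours of $a$ are $b_1$, $r_2$ and a further red vertex $e$ of $G_u$. Switch $r_2$ and $a$. The surplus is still $0$, the vertices $r_2$, $b_1$ and $b_3$ are single, and $a$ joins the red component of $e$. The new colouring thus has type $(0,0)$ or $(1,0)$.

If it is stable, the extension $\ext{R}{BRB}$ adds the pairs $ux_2$, $x_1b_1$ and $x_3b_3$, and gives a stable bisection; here $b_1 \ne b_3$ because $b_1$ is paired in $\psi$. If it has type $(1,0)$, then $e$ is paired in $\psi$, so $r_3$ is still single. The extension $\ext{B}{BRR}$ then adds the blue path $ux_1b_1$, the single vertex $x_2$ and the pair $x_3r_3$, and gives a bisection of type $(1,1)$.

\medskip

Thus all the $r_i$ and $b_i$ are single in $\psi$. Finally, suppose that $r_i=r_j$, where $\{i,j,k\}=\{1,2,3\}$. Colouring $x_i,x_j$ red and $u,x_k$ blue creates the red path $x_ir_ix_j$ and the blue path $ux_kb_k$, and gives a good bisection. Hence the $r_i$ are distinct, and so are the $b_i$ by the same argument. This proves (iii).
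\end{proof}

\subsection{Heavy and light terminals} \label{sec:terminals}

We now fix a frame $(u,\psi)$, labelled as in Definition~\ref{def:frame}. Permuting the indices, or passing to the opposite colouring, gives another frame and does not affect which terminals are heavy. The two lemmas below therefore remain true when the indices are permuted or the colours exchanged.

\begin{lemma} \label{lem:heavy}
The terminal $b_1$ is a pivot of $\psi^+$ if and only if it is heavy or is adjacent to both $r_2$ and $r_3$. In that case, its neighbours $y$ and $z$ in $G_u$ have the following properties in $\psi$.
\begin{itemize}
\item[(a)] They are non-adjacent, and each is either paired or a light terminal in $\{r_2,r_3\}$.
\item[(b)] Each has exactly one blue neighbour other than $b_1$, and these two blue vertices are distinct and single.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $b_1$ is a pivot of $\psi^+$. Then (b) holds by definition. Also, $y$ and $z$ are paired in $\psi^+$, and $x_1,y,z$ are pairwise non-adjacent, so each of $y$ and $z$ is either paired in $\psi$ or one of $r_2,r_3$. In the latter case it is light by (b). This proves (a), which in turn shows that $b_1$ is heavy or adjacent to both $r_2$ and $r_3$.

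Conversely, suppose that $b_1$ is heavy or adjacent to both $r_2$ and $r_3$. If $y$ and $z$ are non-adjacent and each is paired in $\psi$ or lies in $\{r_2,r_3\}$, then $x_1,y,z$ are paired in $\psi^+$ and pairwise non-adjacent. As $u$ is single in $\psi^+$, Lemma~\ref{lem:pivot} shows that $b_1$ is a pivot.

Otherwise, we may assume that $y$ is paired in $\psi$, and that $z$ is either its partner or a single vertex other than $r_2$ and $r_3$. Let $a$ be the blue neighbour of $y$ other than $b_1$, and switch $b_1$ and $y$ in $\psi$. Then $b_1$ forms a red pair with $z$, the vertex $y$ joins the blue component of $a$, and $r_2$ and $r_3$ stay single. If $a$ was single, the extension $\ext{B}{BRR}$ adds the pairs $ux_1$, $x_2r_2$ and $x_3r_3$, and gives a stable bisection. If $a$ was paired, the colouring has type $(0,1)$ and $b_3$ is still single. The extension $\ext{R}{BRB}$ then adds the red path $ux_2r_2$, the single vertex $x_1$ and the pair $x_3b_3$, and gives a bisection of type $(1,1)$. Both are impossible.
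\end{proof}

We next recolour around a red and a blue terminal at the same time.

\begin{lemma} \label{lem:level}
If $b_1$ and $r_2$ are both light or both heavy, then $b_1r_3$ and $r_2b_3$ are edges of $G$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to derive a contradiction when $b_1$ is not adjacent to $r_3$.

Suppose that $b_1$ and $r_2$ are light, and switch both. If they are adjacent, each forms a pair with its other neighbour in $G_u$. If they are not, each becomes the middle vertex of a $P_3$. The new colouring therefore has surplus $0$ and type $(0,0)$ or $(1,1)$, and $r_3$ is still single. The extension $\ext{B}{BRR}$ adds the single vertex $x_2$ and the pairs $ux_1$ and $x_3r_3$, and gives a good bisection.

Now suppose that $b_1$ and $r_2$ are heavy, so that Lemma~\ref{lem:heavy} applies to both. By part (a) they are non-adjacent, and hence both neighbours $y$ and $z$ of $b_1$ in $G_u$ are paired. By part (b) we may name these so that the other blue neighbour $a$ of $y$, which is single, is not $b_3$. Let $g$ and $h$ be the neighbours of $r_2$ in $G_u$, where $g$ is paired. Then $h$ is paired or equal to $b_3$, and the other red neighbour $w$ of $g$ is single. Recall also that $yz$ and $gh$ are not edges.

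Switch $b_1,y,r_2$ and $g$, and use the extension $\ext{R}{BRB}$. The result is a bisection. Its new red components are the pairs $gw$ and $ux_2$, and the $P_3$ formed by $b_1$, $z$ and the partner of $z$. In blue, $x_1$ is single and $ya$ is a pair. If $h$ is paired in $\psi$, then $r_2$, $h$ and the partner of $h$ form a blue $P_3$, and $x_3b_3$ is a pair. If $h=b_3$, then $r_2b_3x_3$ is a blue $P_3$. In both cases the bisection has type $(1,1)$.
\end{proof}

The two lemmas leave very few possibilities, one of which is the Petersen graph.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Place the terminals around a hexagon in the order
\[ (t_0,t_1,t_2,t_3,t_4,t_5)=(b_1,r_2,b_3,r_1,b_2,r_3), \]
and let $s_i=\{t_i,t_{i+1}\}$ be its sides, with indices modulo $6$. The sides are exactly the sets $\{b_j,r_k\}$ with $j \ne k$, and $b_j$ lies opposite $r_j$. Call a side \emph{solid} if it is an edge of $G$, and \emph{level} if its ends are both heavy or both light. We have two rules.
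\begin{itemize}
\item[(R1)] If $s_i$ is level, then $s_{i-1}$ and $s_{i+1}$ are solid.
\item[(R2)] If $s_{i-1}$ and $s_i$ are solid, then both are level.
\end{itemize}
The first is Lemma~\ref{lem:level}. For the second, $t_i$ is light because both its neighbours in $G_u$ are terminals, and these neighbours are light by Lemma~\ref{lem:heavy}(a).

If two consecutive sides are solid, then applying (R2) and (R1) alternately shows that all six are. The terminals then form a six-cycle, each pair of opposite terminals has a common neighbour $x_j$, and the three vertices $x_j$ are adjacent to $u$. This is the Petersen graph, and it is all of $G$ since $G$ is connected and cubic. We have excluded this graph, so no two consecutive sides are solid.

By (R1), if $s_i$ and $s_{i+1}$ were both level then they would both be solid, and if $s_i$ and $s_{i+3}$ were both level then $s_{i+1}$ and $s_{i+2}$ would be solid. The indices of the level sides therefore all have the same parity. Going round the hexagon, we pass between heavy and light an even number of times, so the number of level sides is even, and hence is zero or two. If it is zero, then (a) holds.

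\medskip

Suppose instead that there are two level sides, $s_i$ and $s_{i+2}$. By (R1), the solid sides are precisely $s_{i+1}$, $s_{i+3}$ and $s_{i+5}$. The set of heavy terminals is either $\{t_i,t_{i+1},t_{i+4}\}$ or $\{t_{i+2},t_{i+3},t_{i+5}\}$, and so contains two opposite terminals. After permuting the indices, we may assume that $b_1$ and $r_1$ are heavy, and that the solid sides are $b_1r_2$, $b_3r_1$ and $b_2r_3$.

Let $y$ and $g$ be the paired neighbours of $b_1$ and $r_1$ respectively, and set $Y=\{b_1,y,r_2\}$ and $Z=\{r_1,g,b_3\}$. There is no edge between $Y$ and $Z$. Indeed, the neighbours of $b_1$ in $G_u$ lie in $Y$, and those of $r_1$ lie in $Z$. By Lemma~\ref{lem:heavy}(b), the paired vertex $g$ is adjacent to neither $y$ nor $r_2$, and the paired vertex $y$ is not adjacent to $b_3$. Lastly, the side $r_2b_3$ is not solid.

Now switch all of $Y \cup Z$. The vertices $b_1$ and $r_1$ become single. By Lemma~\ref{lem:heavy}(b), the vertices $y,r_2,g,b_3$ form pairs with four distinct vertices that were previously single. The new colouring of $G_u$ is therefore stable, and its surplus is $0$. The extension $\ext{B}{RRB}$ adds the red pair $x_1b_1$, the single vertex $x_2$ and the blue pair $ux_3$, and gives a stable bisection. This contradiction proves (a).

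\medskip

Since no two consecutive sides are solid, no $b_i$ is adjacent to both red terminals with an index other than $i$. Part (b) thus follows from Lemma~\ref{lem:heavy}.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

We have shown that every cubic graph splits into two isomorphic induced linear forests, and that each forest needs at most one path on more than two vertices. We end with three related problems that our argument does not resolve.

\paragraph{Bridgeless graphs}

Theorem~\ref{thm:main} cannot be improved for connected cubic graphs in general, but the examples from~\cite{EMT17} that show this have bridges. Ban and Linial~\cite{BL16} predict that the three-vertex paths are otherwise unnecessary.

\begin{conj} \label{conj:banlinial}
The Petersen graph is the only connected bridgeless cubic graph without a $2$-bisection.
\end{conj}

By Theorem~\ref{thm:main}, any counterexample has a bisection with exactly one unstable vertex of each colour. Our proof regards such a bisection as a success, and this is why it only ever needs to switch a few vertices near a frame. To prove Conjecture~\ref{conj:banlinial} along these lines, one would have to go on switching until the colouring is stable, and understand how the resulting long sequences of switches interact.

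\paragraph{Higher degrees}

Feinsilber~\cite{Fei26} constructed, for every $d \ge 5$, connected $d$-regular graphs of even order with no bisection into isomorphic subgraphs. With the cubic case settled, one degree remains.

\begin{ques}
Does every connected four-regular graph of even order have a bisection whose colour classes induce isomorphic subgraphs?
\end{ques}

\paragraph{Colouring edges}

Wormald~\cite{Wor87} conjectured that a cubic graph with an even number of edges decomposes into two isomorphic linear forests. Kronenberg, Letzter, Pokrovskiy and Yepremyan~\cite{KLPY22} proved this for large connected graphs, while Schreib~\cite{Sch26} found a disconnected counterexample. It would be interesting to know whether a switching argument can handle connected graphs of every order.

\end{document}
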